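\documentclass{amsart}
\usepackage{amscd,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\A}{\mathcal{A}}
\newcommand{\inj}{\textup{-inj}}
\newcommand{\cell}{\textup{-cell}}

\begin{document}

\title[The injective model structure from one resolution]{The injective
model structure on chain complexes from a single resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that unbounded chain complexes in a Grothendieck
category form a proper, cofibrantly generated model category, with the
injections as cofibrations and the quasi-isomorphisms as weak
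equivalences. We write down one resolution $E$ of a generator, and show
that the inclusions of the acyclic subcomplexes of $E$, together with
their shifts, generate the trivial cofibrations. The main step is a
version of the comparison theorem for resolutions that needs no
projectives. It replaces the size estimates and the accessibility
theory of earlier proofs.
\end{abstract}

\maketitle

\section*{Introduction}

Baer's criterion says that the injectivity of a module can be tested on
the subobjects of one object, the ring. Grothendieck~\cite{tohoku} saw
that a generator can take the place of the ring, and deduced that every
Grothendieck category $\A$ has enough injectives. For unbounded
complexes, the counterpart of his theorem is the injective model
structure on $\Ch(\A)$, whose homotopy category is the derived category
of $\A$. Here one must solve lifting problems against all injective
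quasi-isomorphisms, and the difficulty is to cut this proper class down
to a set. We will show that it is once again enough to look at the
subobjects of one object.

The theorem we prove is Hovey's~\cite[Theorem~2.2]{hovey-sheaves}. The
model structure was also constructed by Beke~\cite{beke}; an argument
had been outlined by Joyal in a 1984 letter, and Hovey mentions work of
Morel. See the introduction to~\cite{hpsv} for the history. The proofs
known to us are of three kinds. Hovey uses the Gabriel--Popescu theorem
to give objects a cardinality, estimates the cardinality of a
localization, enlarges small subcomplexes so as to kill relative
homology, and then builds every trivial cofibration out of small ones.
Beke applies Smith's existence theorem, after showing that the
quasi-isomorphisms form an accessible class; Lurie's
proof~\cite[Proposition~1.3.5.3]{lurie} is similar. The third method
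filters every acyclic complex by members of a fixed set and applies the
theory of complete cotorsion pairs; see~\cite{stovicek}
and~\cite[Section~8]{ps}. The existence of $K$-injective resolutions,
which follows from the theorem, was proved for sheaves by
Spaltenstein~\cite{spaltenstein} and has direct proofs in general
in~\cite{ajs} and~\cite{serpe}. The most elementary treatment of it that
we know is~\cite[Tag~079I]{stacks}. This too introduces a notion of
size, finds acyclic subcomplexes of bounded size, and passes from these
to arbitrary acyclic complexes by a transfinite filtration.

Our proof has none of these steps. We resolve a generator $U$ in the
most wasteful way, attaching a copy of $U$ for every map from $U$ to the
cycles, and call the resulting acyclic complex $E$. If $U$ were
projective, a map from the bottom of $E$ to an acyclic complex would
extend to all of $E$. In general it need not, but we can discard the
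copies of $U$ on which the extension fails, and \emph{what remains is
still acyclic}. This is Lemma~\ref{lem-comparison}. With Baer's argument
and the small object argument, it gives the whole theorem. Cardinals
appear only in the standard observation that the small object argument
applies, and the generating trivial cofibrations come out explicitly.

Several ideas here are borrowed. Lemmas~\ref{lem-small}
and~\ref{lem-baer} are Grothendieck's
arguments~\cite[Section~1.10]{tohoku}, adapted to complexes. The plan of
factoring each lifting problem for a generating cofibration through a
generating trivial cofibration is Smith's~\cite[Lemma~1.8]{beke}. The
nearest relatives of Lemma~\ref{lem-comparison} are the degree-by-degree
construction of small acyclic subcomplexes in~\cite[Tag~079I]{stacks}
and Verdier's use of hypercovers~\cite[Expos\'e~V]{sga4}. Hypercovers
are used to describe fibrations in~\cite{dhi} and, for complexes, by
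Cisinski and D\'eglise~\cite{cd}, who obtain their test complexes in a
general Grothendieck category from Smith's theorem. What we have not
seen elsewhere is that the subcomplexes of a single explicit resolution
suffice, and the direct proof that this makes possible.

The reader should know the elementary properties of abelian categories
and of the AB5 condition, as in~\cite[Chapters~IV and~V]{stenstrom}, and
the definition of a cofibrantly generated model category, as
in~\cite{hovey-model}. The only theorem of homotopical algebra that we
quote is the small object argument.

\section{Complexes in a Grothendieck category}\label{sec-prelim}

This section collects the standard facts we will use. Throughout the
paper, $\A$ is a Grothendieck category: a cocomplete abelian category
with exact filtered colimits and an object $U$, the generator, such that
$\A(U,-)$ is faithful. We call monomorphisms \emph{injections} and
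epimorphisms \emph{surjections}. Differentials lower degree, $Z_nX$
denotes the cycles in $X_n$, and a \emph{shift} of a complex or chain
map is obtained by adding a fixed integer to all degrees.

If $N$ is a proper subobject of $M$, then $M\to M/N$ is nonzero, so some
map $U\to M$ does not factor through $N$. Thus a subobject of $M$ is
determined by the maps $U\to M$ that factor through it. In particular,
the subobjects of an object form a set, and so do the subcomplexes of a
complex. The dual of the special adjoint functor
theorem~\cite[Section~V.8]{maclane} then gives each diagonal functor on
$\A$ a right adjoint, so $\A$ and $\Ch(\A)$ are complete as well as
cocomplete. Exactness of filtered colimits implies that the colimit of a
chain of subcomplexes is a subcomplex, their union, and that inverse
images preserve such unions.

\begin{lemma}\label{lem-closure}
\begin{enumerate}
\item[(a)] In $\Ch(\A)$, the injections are closed under pushouts and
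transfinite compositions, and so are the injective quasi-isomorphisms.
\item[(b)] Quasi-isomorphisms are preserved by pushout along an
injection and by pullback along a surjection.
\end{enumerate}
\end{lemma}

\begin{proof}
A pushout of an injection is an injection with the same cokernel, and a
pullback of a surjection is a surjection with the same kernel. The
claims about pushouts and pullbacks therefore follow from the long exact
homology sequence and the five lemma. The claims about transfinite
compositions follow by induction, since kernels and homology commute
with filtered colimits.
\end{proof}

A complex $A$ is \emph{small relative to} a class of maps if there is a
cardinal $\kappa$ with the following property. Whenever $\lambda$ is a
limit ordinal of cofinality greater than $\kappa$, and
$X\colon\lambda\to\Ch(\A)$ is a colimit-preserving functor with each
$X_\alpha\to X_{\alpha+1}$ in the class, the map
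\[
\colim\Hom(A,X_\alpha)\to\Hom(A,\colim X_\alpha)
\]
is bijective.

\begin{lemma}\label{lem-small}
Every complex $A$ is small relative to the injections.
\end{lemma}

\begin{proof}
Let $\kappa$ be the number of subcomplexes of $A$. By
Lemma~\ref{lem-closure}, the $X_\alpha$ form a chain of subcomplexes of
their colimit, so the displayed map is one-to-one. Given
$f\colon A\to\colim X_\alpha$, the subcomplexes $f^{-1}(X_\alpha)$ have
union $A$. At most $\kappa$ of them are distinct, so all of them have
occurred by some stage $\beta<\lambda$. Then $f^{-1}(X_\beta)=A$, which
says that $f$ factors through $X_\beta$.
\end{proof}

For a set of maps $K$, write $K\inj$ for the maps with the right lifting
property with respect to $K$, and $K\cell$ for the transfinite
compositions of pushouts of maps of $K$. The \emph{small object
argument}~\cite[Theorem~2.1.14]{hovey-model} states that, in a
cocomplete category, if the domains of the maps of $K$ are small
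relative to $K\cell$, then every map factors functorially as a map of
$K\cell$ followed by a map of $K\inj$. By the two lemmas above, it
applies to every set of injections in $\Ch(\A)$.

\section{The injective model structure}\label{sec-inj}

We now state the theorem, describe the generating sets, and give the
proof.

\begin{definition}
An \emph{injective fibration} is a chain map that has the right lifting
property with respect to every injective quasi-isomorphism.
\end{definition}

\begin{theorem}\label{thm-main}
For every Grothendieck category $\A$, the injections, the injective
fibrations, and the quasi-isomorphisms are the cofibrations, fibrations,
and weak equivalences of a model structure on $\Ch(\A)$. This model
structure is proper and cofibrantly generated, and its homotopy category
is the derived category of $\A$.
\end{theorem}

We will define sets $I$ and $J$, and show that $I\inj$ consists exactly
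of the quasi-isomorphisms in $J\inj$. The rest is formal.

\begin{definition}\label{defn-IJ}
For a subobject $V$ of $U$, let $D(V)$ be the complex
$V\hookrightarrow U$, concentrated in degrees $1$ and $0$. Put $D=D(U)$.
Define a complex $E$ by $E_n=0$ for $n<0$, $E_0=U$, and
\[
E_{n+1}=D_{n+1}\oplus\bigoplus_{s\colon U\to Z_nE}U_s
\qquad (n\geq 0).
\]
Here $U_s$ is a copy of $U$, on which the differential is $s$. On the
summand $D_{n+1}$, which is zero unless $n=0$, the differential is that
of $D$.

Let $I$ be the set of all shifts of the inclusions $D(V)\to D$. Let $J$
be the set of all shifts of the inclusions $T\to E$, where $T$ is an
acyclic subcomplex of $E$.
\end{definition}

Every map $U\to Z_nE$ factors through the boundaries, so $E$ is acyclic,
and $J$ consists of injective quasi-isomorphisms. A chain map $D\to X$
is the same thing as a map $U\to X_1$. A chain map $h\colon X\to D$ is
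determined by $h_0$, because $h_1=h_0d$. Finally, $D$ is a subcomplex of
$E$, and there is a retraction
\[
r\colon E\to D,\qquad r_0=1_U,\quad r_1=d.
\]

The next lemma is the reason for the definition of $E$.

\begin{lemma}\label{lem-comparison}
Suppose $P$ is an acyclic complex and $V$ is a subobject of $U$. Then
every chain map $f\colon D(V)\to P$ extends to some acyclic subcomplex
$T$ of $E$ containing $D(V)$.
\end{lemma}

\begin{proof}
In degrees $\leq 0$, let $T$ agree with $D(V)$. Suppose $n\geq 0$, and
that $T$ and the chain map $f$ have been defined in degrees $\leq n$.
Then $Z_nT\subseteq Z_nE$, and $f_n$ carries $Z_nT$ into $Z_nP$. Let $S$
be the set of those $s\colon U\to Z_nT$ for which there is a map
$t_s\colon U\to P_{n+1}$ with $dt_s=f_ns$, and choose one $t_s$ for each
$s\in S$. Put
\[
T_{n+1}=D(V)_{n+1}\oplus\bigoplus_{s\in S}U_s\subseteq E_{n+1}.
\]
Let $f_{n+1}$ be the given map on the first summand and $t_s$ on $U_s$.
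Then $dT_{n+1}\subseteq T_n$ and $df_{n+1}=f_nd$, so the induction
continues.

To see that $H_nT=0$, form the pullback
\[
\begin{CD}
Q @>>> P_{n+1} \\
@V\pi VV @VVdV \\
Z_nT @>>f_n> Z_nP.
\end{CD}
\]
Since $P$ is acyclic, the right-hand map is surjective, and hence so is
$\pi$. For every $u\colon U\to Q$, the square shows that $\pi u\in S$,
so $\pi u$ factors through $dT_{n+1}$. The surjection
$Q\to Z_nT\to H_nT$ therefore vanishes on every map from $U$. As $U$ is
a generator, this surjection is zero, and $H_nT=0$.
\end{proof}

We also need Baer's criterion, in the following form.

\begin{lemma}\label{lem-baer}
A map $p\colon X\to Y$ in $I\inj$ has the right lifting property with
respect to every injection.
\end{lemma}

\begin{proof}
Let $A$ be a subcomplex of $B$, and let $f\colon A\to X$ and
$g\colon B\to Y$ satisfy $pf=g|_A$. Consider pairs $(C,h)$, where
$A\subseteq C\subseteq B$ and $h\colon C\to X$ extends $f$ and satisfies
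$ph=g|_C$. Order them by extension. A chain of pairs is bounded by its
union, so there is a maximal pair $(C,h)$ by Zorn's lemma.

Suppose $C\neq B$. A complex with no nonzero cycles has zero
differential, and so is zero. Hence $B/C$ has nonzero cycles in some
degree, which after a shift we may take to be $1$. This means that
$d^{-1}(C_0)\subseteq B_1$ is strictly larger than $C_1$. Choose
$u\colon U\to d^{-1}(C_0)$ that does not factor through $C_1$, and let
$\varphi\colon D\to B$ be the corresponding chain map. Then
$\varphi^{-1}(C)=D(V)$, where $V=u^{-1}(C_1)$. Since $p\in I\inj$, there
is a map $k\colon D\to X$ that agrees with $h\varphi$ on $D(V)$ and
satisfies $pk=g\varphi$. The exact sequence
\[
0\to D(V)\xrightarrow{(\varphi,-1)}C\oplus D\to C+\varphi(D)\to 0
\]
shows that $h$ and $k$ glue to a lift on $C+\varphi(D)$. This subcomplex
is strictly larger than $C$, a contradiction.
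\end{proof}

We can now identify the trivial fibrations.

\begin{proposition}\label{prop-main}
Every map in $J\inj$ is surjective. Moreover, the following conditions
on a chain map $p\colon X\to Y$ are equivalent.
\begin{enumerate}
\item[(a)] $p$ is in $I\inj$.
\item[(b)] $p$ is an injective fibration and a quasi-isomorphism.
\item[(c)] $p$ is in $J\inj$ and is a quasi-isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $0\to D$ is a retract of $0\to E$, which is in $J$. So if
$p\in J\inj$, every map $U\to Y_1$ lifts to $X_1$, and $p_1$ is
surjective. Shifting, we find that $p$ is surjective.

Assume (a). By Lemma~\ref{lem-baer}, $p$ is an injective fibration. In
particular it is in $J\inj$, so it is surjective. Let $K$ be its kernel.
Since $K\to 0$ is a pullback of $p$, maps into $K$ extend along all
injections. Regard $Z_nK$ as a subcomplex of $K$ concentrated in degree
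$n$, and embed it in the complex $Z_nK\xrightarrow{1}Z_nK$ in degrees
$n+1$ and $n$. An extension along this embedding gives a section of
$d\colon K_{n+1}\to Z_nK$. Thus $K$ is acyclic, and (b) holds.

Condition (b) implies (c) because $J$ consists of injective
quasi-isomorphisms.

Assume (c). This condition is invariant under shifts, so to prove (a) it
is enough to find a lift in every square of the form shown on the left
below.
\[
\begin{CD}
D(V) @>f>> X \\
@ViVV @VVpV \\
D @>>g> Y
\end{CD}
\qquad\qquad\qquad
\begin{CD}
T @>f'>> X \\
@VVV @VVpV \\
E @>>gr> Y
\end{CD}
\]
Let $P=X\times_YD$. As $p$ is a surjective quasi-isomorphism, $P$ is an
extension of the acyclic complex $D$ by the acyclic complex $\ker p$, so
it is acyclic. By Lemma~\ref{lem-comparison}, the map
$(f,i)\colon D(V)\to P$ extends to a map $(f',h)\colon T\to P$, where
$T$ is an acyclic subcomplex of $E$. The maps $h$ and $r|_T$ from $T$ to
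$D$ are both the identity in degree $0$, so they are equal. Hence
$pf'=gh=gr|_T$, and the square on the right commutes. Since
$p\in J\inj$, it has a lift $\ell\colon E\to X$. The restriction
$\ell|_D$ extends $f$ and satisfies $p\ell|_D=gr|_D=g$, so it is a lift
in the square on the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The category $\Ch(\A)$ is complete and cocomplete, the
quasi-isomorphisms have the two-out-of-three property, and all three
classes of maps are closed under retracts. One lifting axiom is the
definition of an injective fibration. The other follows from
Proposition~\ref{prop-main} and Lemma~\ref{lem-baer}.

By Lemma~\ref{lem-closure} and Proposition~\ref{prop-main}, the small
object argument for $I$ factors each map functorially as an injection
followed by an injective fibration that is a quasi-isomorphism. The
small object argument for $J$ factors each map functorially as $qj$,
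where $q\in J\inj$ and $j\in J\cell$; here $j$ is an injective
quasi-isomorphism by Lemma~\ref{lem-closure}.

We must check that the maps of $J\inj$ are injective fibrations. Let $i$
be an injective quasi-isomorphism, and write $i=qj$ as above. Then $q$
is a quasi-isomorphism, so it has the right lifting property with
respect to $i$, by Proposition~\ref{prop-main} and Lemma~\ref{lem-baer}.
We get a map $\sigma$ with $\sigma i=j$ and $q\sigma=1$, which exhibits
$i$ as a retract of $j$. Every map of $J\inj$ has the right lifting
property with respect to $j$, and therefore with respect to $i$.

Thus we have a model structure, whose fibrations are $J\inj$ and whose
trivial fibrations are $I\inj$. In view of Lemma~\ref{lem-small}, it is
cofibrantly generated by $I$ and $J$. Cofibrations are injective and
fibrations are surjective, so it is proper by
Lemma~\ref{lem-closure}(b). Its homotopy category is the localization of
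$\Ch(\A)$ at the quasi-isomorphisms, which is the derived category.
\end{proof}

We close with the analogue of Baer's criterion promised in the
introduction, and the resulting existence of resolutions.

\begin{corollary}\label{cor-baer}
\begin{enumerate}
\item[(a)] A complex $X$ is fibrant if and only if every map from an
acyclic subcomplex of $E$ to a shift of $X$ extends to $E$.
\item[(b)] Every complex has a functorial injective quasi-isomorphism to
a complex $X$ of injective objects that is $K$-injective, meaning that
every map from an acyclic complex to $X$ is null-homotopic.
\end{enumerate}
\end{corollary}

\begin{proof}
The condition in (a) says that $X\to 0$ is in $J\inj$. For (b), take $X$
to be the functorial fibrant replacement. Write $D^nM$ for the complex
$M\xrightarrow{1}M$ in degrees $n$ and $n-1$, so that chain maps
$D^nM\to X$ correspond to maps $M\to X_n$. An injection $M\to N$ induces
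an injective quasi-isomorphism $D^nM\to D^nN$, so $X_n$ is injective. If
$A$ is acyclic, its inclusion into the mapping cone of $1_A$ is an
injective quasi-isomorphism. Every map $A\to X$ therefore extends over
this cone, and so is null-homotopic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ajs}
L.~Alonso Tarr\'{\i}o, A.~Jerem\'{\i}as L\'opez, and M.~J. Souto
Salorio, \emph{Localization in categories of complexes and unbounded
resolutions}, Canad. J. Math. \textbf{52} (2000), 225--247.

\bibitem{sga4}
M.~Artin, A.~Grothendieck, and J.-L. Verdier, \emph{Th\'eorie des topos
et cohomologie \'etale des sch\'emas}, Tome~2, Lecture Notes in Math.,
vol.~270, Springer, 1972.

\bibitem{beke}
T.~Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc.
Cambridge Philos. Soc. \textbf{129} (2000), 447--475;
arXiv:math/0102087.

\bibitem{cd}
D.-C. Cisinski and F.~D\'eglise, \emph{Local and stable homological
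algebra in Grothendieck abelian categories}, Homology Homotopy Appl.
\textbf{11} (2009), 219--260; arXiv:0712.3296.

\bibitem{dhi}
D.~Dugger, S.~Hollander, and D.~C. Isaksen, \emph{Hypercovers and
simplicial presheaves}, Math. Proc. Cambridge Philos. Soc. \textbf{136}
(2004), 9--51; arXiv:math/0205027.

\bibitem{tohoku}
A.~Grothendieck, \emph{Sur quelques points d'alg\`ebre homologique},
T\^ohoku Math. J. (2) \textbf{9} (1957), 119--221.

\bibitem{hpsv}
D.~Herbera, W.~Pitsch, M.~Saor\'{\i}n, and S.~Virili, \emph{A poisonous
example to explicit resolutions of unbounded complexes}, Publ. Mat.
\textbf{70} (2026), 445--492; arXiv:2407.09741.

\bibitem{hovey-model}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr., vol.~63, Amer.
Math. Soc., 1999.

\bibitem{hovey-sheaves}
M.~Hovey, \emph{Model category structures on chain complexes of
sheaves}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2441--2457. We
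refer to the 1999 preprint, arXiv:math/9909024.

\bibitem{lurie}
J.~Lurie, \emph{Higher algebra}, book manuscript, 2017.

\bibitem{maclane}
S.~Mac Lane, \emph{Categories for the working mathematician}, second
ed., Grad. Texts in Math., vol.~5, Springer, 1998.

\bibitem{ps}
L.~Positselski and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Derived,
coderived, and contraderived categories of locally presentable abelian
categories}, J. Pure Appl. Algebra \textbf{226} (2022), 106883;
arXiv:2101.10797.

\bibitem{serpe}
C.~Serp\'e, \emph{Resolution of unbounded complexes in Grothendieck
categories}, J. Pure Appl. Algebra \textbf{177} (2003), 103--112.

\bibitem{spaltenstein}
N.~Spaltenstein, \emph{Resolutions of unbounded complexes}, Compositio
Math. \textbf{65} (1988), 121--154.

\bibitem{stacks}
The Stacks Project Authors, \emph{The Stacks project},
\texttt{https://stacks.math.columbia.edu}.

\bibitem{stenstrom}
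B.~Stenstr\"om, \emph{Rings of quotients}, Grundlehren Math. Wiss.,
vol.~217, Springer, 1975.

\bibitem{stovicek}
J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Deconstructibility and the Hill
lemma in Grothendieck categories}, Forum Math. \textbf{25} (2013),
193--219; arXiv:1005.3251.

\end{thebibliography}

\end{document}
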